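# A short proof of the Dibaei–Gheibi theorem on sequences of exact zero-divisors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dibaei and Gheibi proved that a local ring with a strong sequence of $n$ exact zero-divisors has multiplicity at least $2^n$. They also showed that an unmixed such ring is a complete intersection if its multiplicity is less than $2^{n+1}$, and is Koszul if its multiplicity equals $2^n$. We give a short proof from textbook commutative algebra. It also identifies the associated graded ring in the extremal case. We then reprove their artinian criterion for Koszul complete intersections under weaker hypotheses.

## 1. The theorem and what is new

Throughout, $(R,\mathfrak m,k)$ is a commutative noetherian local ring of dimension $d$ and multiplicity $e(R)$. We write $\bar a$ for the class in $\mathfrak m/\mathfrak m^2$ of $a\in\mathfrak m$, and put $P=\operatorname{Sym}_k(\mathfrak m/\mathfrak m^2)$.

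The ring $R$ is *Koszul* if $k$ has a linear free resolution over the associated graded ring $\operatorname{gr}R$. It is *unmixed* if $\dim\widehat R/\mathfrak p=d$ for every associated prime $\mathfrak p$ of $\widehat R$. This is Nagata's definition, which [DG] uses through [N, Theorem 40.6].

A pair $(x,y)$ of elements of $\mathfrak m$ is *exact* on a module $M$ if the sequence
$$\cdots\xrightarrow{\,y\,}M\xrightarrow{\,x\,}M\xrightarrow{\,y\,}M\xrightarrow{\,x\,}\cdots$$
is exact [KST, HS]. If $M$ is nonzero and finitely generated, Nakayama's lemma then gives $xM\ne0\ne yM$.

Following [DG, Definition 4.1], $x_1,\dots,x_n$ is a *strong sequence of exact zero-divisors*, with *twins* $y_1,\dots,y_n$, if
$$(x_j,y_j)\text{ is exact on }R/(x_i:i\in I)\quad\text{for all }I\subseteq\{1,\dots,n\}\text{ and }j\notin I.$$
Taking $I=\emptyset$ gives $x_jy_j=0$ in $R$.

**Theorem A.** *Let $x_1,\dots,x_n$ be a strong sequence of exact zero-divisors on $R$, with twins $y_1,\dots,y_n$.*

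1. *One has $e(R)\ge 2^n$.*
2. *If $R$ is unmixed and $n=\lfloor\log_2e(R)\rfloor$, then $R$ is a complete intersection.*
3. *If $R$ is unmixed and $e(R)=2^n$, then $R$ is a Koszul complete intersection. More precisely, the quadrics $\bar x_i\bar y_i$ form a regular sequence in $P$, and*
$$\operatorname{gr}R\cong P/(\bar x_1\bar y_1,\dots,\bar x_n\bar y_n).$$

Apart from its last sentence, this is the main theorem of Dibaei and Gheibi [DG, Theorem 4.11].

### Comparison with previous work

The only earlier proof I know is the original one. I keep its two basic ideas: write $e(R)$ as a sum of $2^n$ multiplicities, and apply Nagata's multiplicity-one criterion to the summands. The four steps that carry the technical weight are all replaced.

| Step | Previous proof | Proof here |
|---|---|---|
| $\dim R/xR=\dim R$ | Localization to dimension one and a theorem of Fouli and Huneke ([FH]; [AHS, Theorem 4.1(b)]; [DG, 2.7, 2.8]) | One multiplicity identity |
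| Exchanging $x_i$ and $y_i$ | A Tor criterion and four change-of-rings isomorphisms [DG, 2.10, 2.13, 4.3, 4.9] | One short exact sequence |
| Ascent of the complete intersection property | Koszul homology and the theory of quasi-complete intersection ideals ([DG, 3.2]; [AHS, §§3, 7]) | Nakayama's lemma |
| The Koszul property | Artinian reduction [DG, 2.5, 4.10] and a result of Henriques and Şega [HS, 4.5] | Writing down $\operatorname{gr}R$ |

Kustin, Şega and Vraciu later counted defining equations modulo a quasi-complete intersection ideal [KSV, 1.8, 1.9]. Their count rests on the six-term exact sequence of [AHS, §5]. The inequality needed here follows from a single colon ideal.

Section 2 contains the whole proof of Theorem A. It cites no result about exact zero-divisors or quasi-complete intersections. Section 3 treats the other principal result of [DG], Proposition 3.6, and removes the grading hypothesis from its criterion for the Koszul property.

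### Standard facts

Besides Cohen's structure theorem and the positivity and additivity of multiplicities, we use the following.

**(F1)** If $x,u_1,\dots,u_{d-1}$ is a system of parameters of $R$, then
$$e(x,\mathbf u;R)=e(\mathbf u;R/xR)-e(\mathbf u;0:_Rx).$$
The multiplicities on the right are taken in dimension $d-1$, and are lengths when $d=1$ [BH, §4.7].

**(F2)** If $Q$ is a regular local ring, then $Q/J$ is a complete intersection if and only if $J$ can be generated by $\dim Q-\dim Q/J$ elements [M, Theorem 21.2].

**(F3)** An unmixed local ring of multiplicity one is regular [N, Theorem 40.6].

**(F4)** In a polynomial ring over $k$ in $n+d$ variables, $n$ quadrics generating an ideal of height $n$ form a regular sequence. The quotient is Gorenstein with Hilbert series $(1+t)^n/(1-t)^d$, so its multiplicity is $2^n$. It is Koszul by Tate's resolution [T].

The original proof also uses (F3). For completeness, the appendix proves (F3) and the case of Tate's theorem needed for Theorem A.

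## 2. Proof of Theorem A

If $(x,y)$ is exact on a ring $A$, there is an exact sequence
$$0\longrightarrow A/xA\xrightarrow{\ y\ }A\longrightarrow A/yA\longrightarrow0.\tag{1}$$

**Lemma 1.** *Let $(x,y)$ be exact on $R$.*

*(a) The rings $R/xR$ and $R/yR$ have dimension $d$, and $e(R)=e(R/xR)+e(R/yR)$. Both are unmixed if $R$ is.*

*(b) If $R/xR$ is a complete intersection, then so is $R$.*

*Proof.* (a) If $\dim R/xR<d$, then $x$ extends to a system of parameters $x,\mathbf u$. Since $0:_Rx=yR\cong R/xR$, (F1) gives $e(x,\mathbf u;R)=0$, which is impossible. The same argument applies to $y$. The formula for $e(R)$ now follows from (1). Both quotients embed in $R$ as modules, so their completions embed in $\widehat R$. This gives the last assertion.

(b) We may assume that $R$ is complete, hence a quotient of a complete regular local ring $Q_0$. Put $Q=Q_0[[X]]$ and write $R=Q/J$ by sending $X$ to $x$. Let $Y\in Q$ lift $y$. The equality $0:_Rx=yR$ says that $J:X=J+(Y)$. Therefore
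$$J\cap(X)=XJ+(XY).$$
The module $J/(J\cap(X))\cong (J+(X))/(X)$ is the defining ideal of $R/xR$ in $Q_0$. By (a) and (F2), it is generated by $\dim Q_0-d$ elements. By Nakayama's lemma, their lifts together with $XY$ generate $J$. These are $\dim Q-d$ elements, so $R$ is a complete intersection. ∎

**Lemma 2.** *A strong sequence remains strong when any $x_i$ is exchanged with its twin.*

*Proof.* Say $i=1$. Exactness of a pair is symmetric in its two members, so only the conditions with $1\in I$ need checking. Given such an $I$ and $j\notin I$, put $A=R/(x_i:i\in I\setminus\{1\})$. The pair $(x_1,y_1)$ is exact on $A$, so (1) gives
$$0\to A/x_1A\to A\to A/y_1A\to0.$$
The periodic complex of $(x_j,y_j)$ is exact on the first two modules by hypothesis. By the long exact homology sequence, it is exact on the third. ∎

The two-out-of-three principle in this proof also appears in [DG, Lemma 2.17], for a different purpose.

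*Proof of Theorem A.* Let $\mathbf z=(z_1,\dots,z_n)$ run over the $2^n$ ways of choosing $z_i$ to be $x_i$ or $y_i$. We count the two choices separately even if $x_i=y_i$. By Lemma 2, each step in
$$R\to R/(z_1)\to R/(z_1,z_2)\to\cdots\to R/(\mathbf z)$$
factors out a member of an exact pair. By Lemma 1(a), every $R/(\mathbf z)$ has dimension $d$ and is unmixed if $R$ is, and
$$e(R)=\sum_{\mathbf z}e\big(R/(\mathbf z)\big).\tag{2}$$

*Part 1.* The sum (2) has $2^n$ terms, each at least $1$.

*Part 2.* Since $e(R)<2^{n+1}$, some term of (2) equals $1$. The corresponding ring $R/(\mathbf z)$ is regular by (F3). Now apply Lemma 1(b) $n$ times.

*Part 3.* Here every term of (2) equals $1$, so every $R/(\mathbf z)$ is regular of dimension $d$. Thus, for every $\mathbf z$, the span of $\bar z_1,\dots,\bar z_n$ has codimension $d$ in $\mathfrak m/\mathfrak m^2$.

The $\bar x_i$ are linearly independent. Otherwise, for some $j$, the $d$-dimensional ring $R/(x_i:i\ne j)$ would have embedding dimension $d$. It would be regular, hence a domain, although $(x_j,y_j)$ is exact on it.

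So $P$ has $n+d$ variables, and each ideal $(\bar z_1,\dots,\bar z_n)$ has height $n$. A prime containing all the products $\bar x_i\bar y_i$ contains one of these ideals. The products therefore generate an ideal of height $n$. By (F4) they form a regular sequence, and
$$C=P/(\bar x_1\bar y_1,\dots,\bar x_n\bar y_n)$$
is a Cohen–Macaulay Koszul algebra of dimension $d$ and multiplicity $2^n$.

Since $x_iy_i=0$, the ring $C$ maps onto $\operatorname{gr}R$, which also has dimension $d$ and multiplicity $2^n$. Because $C$ is Cohen–Macaulay, a nonzero kernel would have dimension $d$, and would force $e(C)>e(R)$. Hence $C\cong\operatorname{gr}R$, and $R$ is Koszul. It is a complete intersection by part 2. ∎

## 3. The artinian criterion

Elements $x_1,\dots,x_n$ form a *sequence of exact zero-divisors* if each $x_i$ belongs to an exact pair on $R/(x_1,\dots,x_{i-1})$. The sequence is *minimal* if it minimally generates the ideal $(x_1,\dots,x_n)$.

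**Theorem B.** *Suppose that $\mathfrak m^{n+1}=0$.*

*(a) If $R$ has a minimal sequence of $n$ exact zero-divisors, then $R$ is a Koszul complete intersection.*

*(b) Conversely, let $R$ be a Koszul complete intersection with $\mathfrak m^n\ne0$. Then $R$ has such a sequence if $n=2$. It also has one if $n\le4$ and $R$ is standard graded over an algebraically closed field.*

In [DG, Proposition 3.6], part (a) is proved when $n=2$ or $R$ is standard graded. Part (b) is proved there for $n=2$, and in the graded case for $n=3$ in characteristic zero, using inverse systems. The complete intersection assertion in (a) is known without a grading ([DG, Corollary 3.4]; see also [KSV, Theorem 3.2]).

The bound $n\le4$ cannot be improved. In characteristic different from $2$, generic artinian complete intersections of $n\ge5$ quadrics have no exact zero-divisors [KSV, Theorem 3]. The dimension count used for (b) is classical, and I claim no novelty for it.

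*Proof of (a).* If $(x,y)$ is exact on $R$, then $y\mathfrak m^n=0$, so $\mathfrak m^n\subseteq xR$. Repeating this argument along the sequence gives $\mathfrak m=(x_1,\dots,x_n)$. Hence $R$ is a complete intersection by Lemma 1(b). By minimality, the $\bar x_i$ are a basis of $\mathfrak m/\mathfrak m^2$.

By (F4), it remains to show that $\operatorname{gr}R$ is defined by a regular sequence of $n$ quadrics. We use induction on $n$, the case $n=0$ being trivial.

Put $x=x_1$ and let $(x,y)$ be exact on $R$. By induction,
$$\operatorname{gr}(R/xR)=P/(\bar x,q_2,\dots,q_n),$$
where the $q_i$ are quadrics and $\bar x,q_2,\dots,q_n$ is a regular sequence. Since $xR\cap\mathfrak m^2=x\mathfrak m$, we may alter the $q_i$ by multiples of $\bar x$ so that they vanish in $\operatorname{gr}R$.

Then $T=P/(q_2,\dots,q_n)$ maps onto $\operatorname{gr}R$. The form $\bar x$ is $T$-regular, and the socle of $T/\bar xT=\operatorname{gr}(R/xR)$ is its component of degree $n-1$. We claim:

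$(*)$ *If $g\in T_{n-1}\setminus\bar xT$, then $\bar yg$ has nonzero image in $\operatorname{gr}R$.*

Indeed, the image of $g$ is represented by some $a\in\mathfrak m^{n-1}\setminus xR$. So $ya$ is a nonzero element of $\mathfrak m^n=(\operatorname{gr}R)_n$.

Suppose that $\bar yg=0$ for a nonzero form $g\in T$. Cancelling powers of $\bar x$, we may assume that $g\notin\bar xT$. After multiplying by a suitable form, we may assume that $g$ represents a nonzero socle element of $T/\bar xT$. This contradicts $(*)$.

Thus $\bar y$ is $T$-regular, and $T/(\bar x\bar y)$ is an artinian complete intersection of $n$ quadrics. Its socle is its one-dimensional component of degree $n$. By $(*)$, the surjection $T/(\bar x\bar y)\to\operatorname{gr}R$ is injective on the socle, so it is an isomorphism. ∎

*Proof of (b).* Write $R=Q/(f_1,\dots,f_c)$, with $(Q,\mathfrak n)$ regular of dimension $c$ and $f_i\in\mathfrak n^2$. Since $\operatorname{gr}R$ is Koszul, it is defined by quadrics. These are spanned by the classes of the $f_i$ in $\mathfrak n^2/\mathfrak n^3$, which must therefore form a regular sequence. So $R$ has Hilbert series $(1+t)^c$, and $c=n$.

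Suppose first that $n=2$. Then $R$ has length $4$, and its socle is $\mathfrak m^2$, of length $1$. For each $a\in\mathfrak m\setminus\mathfrak m^2$, both $aR$ and $0:_Ra$ therefore have length $2$. Choose $x\in\mathfrak m\setminus\mathfrak m^2$, and then $y\in(0:_Rx)\setminus\mathfrak m^2$. Comparing lengths shows that $(x,y)$ is exact on $R$. If $\mathfrak m=(x,w)$, then $(w,w)$ is exact on the length-two ring $R/xR$. So $x,w$ is the required sequence.

Now let $R=P/(q_1,\dots,q_n)$ be graded, with $k$ algebraically closed and $1\le n\le4$. In the projective space of quadrics, the products of two linear forms make up a closed subvariety of dimension $2n-2$. This meets the projective span of the $q_i$, because
$$(2n-2)+(n-1)\ge\binom{n+1}{2}-1\qquad\text{for }1\le n\le4.$$
We may therefore take $q_1=\ell\ell'$ with $\ell,\ell'$ linear. Both factors are regular on $P/(q_2,\dots,q_n)$, so $(\ell,\ell')$ is exact on $R$. The ring $R/\ell R$ is a complete intersection of $n-1$ quadrics in $n-1$ variables. Induction gives a sequence of $n$ exact zero-divisors generating $\mathfrak m$, and this sequence is minimal. ∎

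## Appendix. The two classical inputs

Nothing in this appendix is claimed as new.

**Proof of (F3).** Let $R$ be unmixed with $e(R)=1$. We first reduce to the case where $R$ is complete and $k$ is infinite.

Write $\widehat R=Q/J$ with $(Q,\mathfrak n)$ regular, and let $Q'$ be the completion of $Q[t]_{\mathfrak nQ[t]}$. Then $Q'/JQ'$ has the same Hilbert function as $R$. Let $\mathfrak P\subset Q'$ be one of its associated primes, and put $\mathfrak p=\mathfrak P\cap Q$. We use the depth formula [M, Theorem 23.3] for the flat map $Q_{\mathfrak p}\to Q'_{\mathfrak P}$. Applied to $(Q/J)_{\mathfrak p}$, it shows that $\mathfrak p\in\operatorname{Ass}Q/J$ and that the closed fibre has depth $0$. Applied to $Q_{\mathfrak p}$, it then gives $\operatorname{ht}\mathfrak P=\operatorname{ht}\mathfrak p$. So $Q'/JQ'$ is unmixed, and we may replace $R$ by it.

The associativity formula [M, Theorem 14.7] now reads
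$$1=\sum_{\mathfrak p\in\operatorname{Ass}R}\operatorname{length}(R_{\mathfrak p})\,e(R/\mathfrak p),$$
so $R$ is a domain. Choose parameters $u_1,\dots,u_d$ with $e(\mathbf u;R)=e(R)=1$ [M, Theorems 14.13, 14.14]. By Cohen's theorem, there is a local map $V\to R$ that induces an isomorphism of residue fields, with $V$ a field or a complete discrete valuation ring.

Let $A$ be the image of $V[[U_1,\dots,U_d]]\to R$, $U_i\mapsto u_i$. Then $R$ is finite over $A$. So $A$ is a $d$-dimensional domain and a quotient of a regular local ring of dimension at most $d+1$. It is therefore regular or a hypersurface. By [M, Theorem 14.8],
$$e(A)\cdot\operatorname{rank}_AR=e(\mathfrak m_AR;R)\le e(\mathbf u;R)=1.$$
The multiplicity of a hypersurface is the order of its equation, so $A$ is regular, hence normal. The domain $R$ is finite of rank one over $A$, so $R=A$. ∎

**The ring $C$ of Section 2 is Koszul.** Put $C_j=C/(\bar x_1,\dots,\bar x_j)$. The $n$ forms
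$$\bar x_1,\dots,\bar x_{j-1},\ \bar x_j\bar y_j,\dots,\bar x_n\bar y_n$$
defining $C_{j-1}$ generate an ideal of height $n$, so they are a regular sequence in any order. Thus $C_{j-1}$ is the quotient of a ring by the nonzerodivisor $\bar x_j\bar y_j$, and $(\bar x_j,\bar y_j)$ is exact on it.

By induction on $j$, the tensor product of the complexes
$$\cdots\longrightarrow C(-2)\xrightarrow{\ \bar y_i\ }C(-1)\xrightarrow{\ \bar x_i\ }C\longrightarrow0\qquad(1\le i\le j)$$
is a linear free resolution of $C_j$. The ring $C_n$ is a polynomial ring in $d$ variables. Tensoring its resolution with the Koszul complex on linear lifts of those variables gives a linear free resolution of $k$. ∎
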